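\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\two}{\mathbf 2}
\newcommand{\cs}[3]{\langle #1: #2, #3\rangle}

\title{Axiomatizations and word problems for posets embeddable into varieties of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a variety $\V$ of lattices, consider the posets that embed into a member of $\V$ with their existing finite meets and joins preserved. We show that this class is finitely axiomatizable, even among finite posets, only when $\V$ is trivial or consists of all lattices. We also show that, if $\V$ is non-trivial and omits one of a certain sequence of finite lattices, then no set of axioms in finitely many variables defines the finite members of the class, and the uniform word problem for $\V$ is $\mathbf{coNP}$-hard. This applies to every non-trivial variety that is locally finite, is $r$-distributive for some $r$, or omits one of $M_3$ and $N_5$. The results on posets also hold when only meets and joins of bounded size must be preserved.
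\end{abstract}

\section{Introduction}
Let $\V$ be a variety of lattices, and let $3\leq m,n\leq\omega$. Write $\PP_{m,n}(\V)$ for the class of posets with an order embedding into a member of $\V$ that preserves existing meets of fewer than $m$ elements and existing joins of fewer than $n$ elements. If $\V$ is the variety of all lattices, then the MacNeille completion puts every poset in this class. For the variety $\mathcal D$ of distributive lattices we get the $(m,n)$-representable posets, which are much harder to describe. Van Alten \cite{VanA16} showed that recognizing the finite ones is $\mathbf{NP}$-complete when $(m,n)\neq(3,3)$. Egrot showed that $\PP_{m,n}(\mathcal D)$ is elementary \cite{Egr16} and recursively axiomatizable \cite{Egr19}, but not finitely axiomatizable \cite{Egr18}. For semilattices, the analogous negative result for unbounded finite joins is due to Kearnes \cite{Kea97}. Two possibilities are left open at the end of \cite{Egr18}, both relevant to the existence of a polynomial time algorithm: finitely many axioms might suffice among finite posets, or finitely many variables might suffice.

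In this paper we ask how much of this is caused by distributivity. For finite axiomatizability the answer is that any non-trivial identity has the same effect. We prove that $\PP_{m,n}(\V)$ is finitely axiomatizable, among all posets or among finite ones, if and only if $\V$ is trivial or is the variety of all lattices (Theorem \ref{T:finite}).

The questions of variables and complexity are harder. To each finite binary tree we associate a finite lattice, which we call a tree lattice. Suppose that $\V$ is non-trivial and omits some tree lattice, or the dual of one. We prove that no set of sentences in finitely many variables defines $\PP_{m,n}(\V)$ among finite posets (Theorem \ref{T:variables}), and that the uniform word problem for $\V$ is $\mathbf{coNP}$-hard (Theorem \ref{T:word}). The hypothesis holds for all non-trivial varieties that are locally finite, modular or $r$-distributive, and for all that omit $M_3$. No finite basis for $\V$ is assumed. The special case $\V=\mathcal D$ rules out both possibilities from \cite{Egr18}, with no assumption from complexity theory.

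For comparison, the uniform word problem for the variety of all lattices is solvable in polynomial time \cite{Cos88}. Bloniarz, Hunt and Rosenkrantz \cite{BHR84,HRB87} proved hardness results for various lattices. These include the $\mathbf{coNP}$-hardness of the equational theory of each non-trivial finite lattice, which gives Theorem \ref{T:word} for finitely generated varieties. Much is also known in the modular case. See \cite{Her22} for lattices of finite height, and \cite{Hut73,Lip74} for the unsolvability of the word problem for modular lattices.

In a general variety we have no finite generator, no coordinatization and no separation by prime filters. We argue instead by induction over certain finite configurations of lattice elements. Roughly speaking, a smallest configuration that $\V$ forbids allows one step of case analysis, and the smaller configurations that $\V$ permits supply the room needed to repeat this step.

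Section \ref{S:emb} contains the definitions, and a construction that controls which meets and joins exist in a poset. Section \ref{S:finite} deals with finite axiomatizability. Tree lattices are introduced in Section \ref{S:trees}, and the induction is carried out in Section \ref{S:word}. In Section \ref{S:variables} we combine it with the parity construction of Cai, F\"urer and Immerman \cite{CFI92} to get the result on variables.

\section{Embeddable posets}\label{S:emb}
All varieties are varieties of lattices. A variety is \emph{proper} if it is not the variety of all lattices. Every non-trivial variety contains the two element lattice $\two$, and thus all of $\mathcal D$. For an element $p$ of a poset, $p^\uparrow$ and $p^\downarrow$ are the principal up-set and down-set of $p$.

\begin{definition}[$(m,n)$-embedding]
An \emph{$(m,n)$-embedding} of a poset $P$ into a lattice $L$ is an order embedding that preserves every existing meet of a non-empty set of size less than $m$, and every existing join of a non-empty set of size less than $n$. We write $P\in\PP_{m,n}(\V)$ if there is such an embedding with $L\in\V$.
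\end{definition}

Including empty meets and joins would make no difference, as we could replace $L$ by a suitable interval. For $3\leq m,n\leq\omega$ we have
\[\PP_{\omega,\omega}(\V)\subseteq\PP_{m,n}(\V)\subseteq\PP_{3,3}(\V),\]
so it is enough to compare posets in the first class with posets outside the last.

A poset built to have certain joins will usually have others as well, and an embedding must preserve those too. The following construction removes them.

\begin{definition}[layered poset]
A \emph{layered poset} is a finite poset $Q$, partitioned into non-empty \emph{layers} $Q_1,\ldots,Q_T$, together with lattices $M_1,\ldots,M_T$, such that:
\begin{enumerate}
\item If $x\in Q_i$, $y\in Q_j$ and $x\leq y$, then $i\leq j$.
\item $Q_i$, with the order inherited from $Q$, is a subposet of $M_i$.
\end{enumerate}
A map from $Q$ to a lattice \emph{respects layers} if it is order preserving and, for each non-empty $B\subseteq Q_i$, it preserves the join and the meet of $B$ in $M_i$ whenever these belong to $Q_i$.
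\end{definition}

Given a layered poset $Q$, put $Q_0=Q_{T+1}=\emptyset$. We form $Q^*$ by adding maximal elements $\top_{i,B}$ for $1\leq i\leq T+1$ and $B\subseteq Q_i$, and minimal elements $\bot_{i,B}$ for $0\leq i\leq T$ and $B\subseteq Q_i$. The new comparabilities are as follows, where $x\in Q_j$.
\begin{enumerate}
\item $x<\top_{i,B}$ if $j<i$, or if $j=i$, $B\neq\emptyset$ and $x\leq\bv B$ in $M_i$.
\item $\bot_{i,B}<x$ if $j>i$, or if $j=i$, $B\neq\emptyset$ and $x\geq\bw B$ in $M_i$.
\item Every new minimal element is below every new maximal element.
\end{enumerate}
This is a partial order, and the next lemma is immediate from the first clause.

\begin{lemma}\label{L:keep}
Let $x,y\in Q_i$. If their join in $M_i$ belongs to $Q_i$ and is their join in $Q$, then it is their join in $Q^*$. The same holds for meets.
\end{lemma}

\begin{lemma}\label{L:star}
Let $\V$ be a non-trivial variety containing $M_1,\ldots,M_T$. If $Q$ has an order embedding into a member of $\V$ that respects layers, then $Q^*\in\PP_{\omega,\omega}(\V)$.
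\end{lemma}
\begin{proof}
Call a map from $Q^*$ to a member of $\V$ \emph{admissible} if it is order preserving and its restriction to $Q$ respects layers. We first show that an admissible map $h$ preserves all existing non-empty joins. The argument for meets is dual.

Let $w$ be the join of $A$ in $Q^*$. We may assume $w\notin A$, so $A$ contains no new maximal element, and $w\leq\top_{T+1,\emptyset}$. If $A\cap Q=\emptyset$, then also $w\leq\top_{1,\emptyset}$, so $w$ is minimal and $w\in A$, a contradiction. So there is a greatest $i$ for which $B=A\cap Q_i$ is non-empty. Then $w$ lies above $B$, and below the two maximal elements $\top_{i,B}$ and $\top_{T+1,\emptyset}$. It follows that $w\in Q_i$, and that $w$ is the join of $B$ in $M_i$. Hence $h(w)=\bv h[B]\leq\bv h[A]\leq h(w)$.

As $\V$ is closed under products, it remains to find, for each $x\not\leq y$ in $Q^*$, an admissible $h$ with $h(x)\not\leq h(y)$. Any layer respecting map $g$ from $Q$ to a member of $\V$ has an admissible extension. Indeed, $g[Q]$ generates a bounded lattice, and we can send each new element to the join of the images of the members of $Q$ below it. This deals with the case where $x,y\in Q$. If $x$ is a new maximal element we use the characteristic function of $\{x\}$.

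Next let $x\in Q_j$ and $y=\top_{i,B}$, so that $j\geq i$. Let $M$ be the sublattice of $M_j$ generated by $Q_j$, and adjoin a new $0$ and a new $1$. The result embeds in $M\times\two\times\two$, so is in $\V$. Let $g$ be the identity on $Q_j$, be $0$ on earlier layers and be $1$ on later ones. Its extension sends $y$ to $0$ if $j>i$ or $B=\emptyset$, and to $\bv B$ otherwise, so it has the required property. The remaining cases are dual to these.
\end{proof}

\section{Non-finite axiomatizability}\label{S:finite}
Let $\V$ be non-trivial and proper. Choose terms $p$ and $q$ such that $p\leq q$ holds in $\V$, but not in the free lattice $F$ on their variables. We construct finite posets $Q_k^*$, for $k\geq1$, that are in $\PP_{\omega,\omega}(\mathcal D)$ when $k$ is even and are outside $\PP_{3,3}(\V)$ when $k$ is odd. As in \cite{Egr18}, the obstruction to embeddability is spread over a long sequence of small steps.

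In this section different occurrences of a subterm count as different subterms. The poset $Q_k^-$ consists of the subterms of $p$, together with new elements $a^s_{t,i}$, $b^s_{t,i}$ and $j^s_{t,i}$ for each subterm $s=s_1\vee s_2$, each $1\leq t\leq k$ and each $i\in\{0,1\}$. We usually drop the superscript. The order is generated by the following, where $s=s_1\vee s_2$ in the last three clauses.
\begin{enumerate}
\item $s<s_1$ and $s<s_2$ when $s=s_1\wedge s_2$.
\item $a_{t,i}<j_{t,i}$, $b_{t,i}<j_{t,i}$ and $b_{t,i}<s_2$.
\item $a_{t,i}<j_{t+1,1-i}$ when $t<k$.
\item $s<j_{1,0}$ and $a_{k,0}<s_1$.
\end{enumerate}
For each $s$, the elements $a_{t,i}$ and $j_{t,i}$ fall into two \emph{tracks}, according to the parity of $t+i$. Note that $j_{1,0}$ and $a_{k,0}$ are on the same track exactly when $k$ is odd.

We define an order preserving map $\lambda:Q_k^-\to F$. It sends each subterm to its value. For $s=s_1\vee s_2$ it sends $a_{k,0}$ to $s_1$, each $b_{t,i}$ to $s_2$, and the other new elements belonging to $s$ to $s$.

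Let $Q_k^+$ and $\lambda:Q_k^+\to F$ be obtained from $q$ by the dual construction. Let $Q_k$ be the disjoint union of $Q_k^-$ and $Q_k^+$, where in addition
\[e<f\iff\lambda(e)\leq\lambda(f)\qquad(e\in Q_k^-,\ f\in Q_k^+).\]
This is a poset, as $\lambda$ is order preserving on each part.

To define the layers, list the subterms of $p$ so that each comes before its own subterms. Each subterm is a layer, and a subterm that is a join is followed immediately by its layers $\{a_{t,i},b_{t,i},j_{t,i}\}$, in lexicographic order of $(t,i)$. We regard these as the non-zero elements of $\two\times\two$. The layers of $Q_k^+$ are defined dually, and come after those of $Q_k^-$.

\begin{lemma}\label{L:joins}
We have $j_{t,i}=a_{t,i}\vee b_{t,i}$ in $Q_k$ and in $Q_k^*$. The dual holds for the new elements of $Q_k^+$.
\end{lemma}
\begin{proof}
In $Q_k^-$, an element strictly above $b_{t,i}$ is $j_{t,i}$ or is in $s_2^\uparrow$. An element strictly above $a_{t,i}$ is $j_{t,i}$ or $j_{t+1,1-i}$, or is in $s_1^\uparrow$. Here $s_1^\uparrow$ consists of subterms of $s_1$ and new elements belonging to them, and likewise for $s_2$. So $j_{t,i}$ is the only common upper bound in $Q_k^-$. A common upper bound in $Q_k^+$ is above $j_{t,i}$ because $\lambda(a_{t,i})\vee\lambda(b_{t,i})=\lambda(j_{t,i})$. Now use Lemma \ref{L:keep}.
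\end{proof}

\begin{proposition}\label{P:odd}
If $k$ is odd, then $Q_k^*\notin\PP_{3,3}(\V)$.
\end{proposition}
\begin{proof}
Suppose $h$ is a $(3,3)$-embedding of $Q_k^*$ into a member of $\V$. Let $s=s_1\vee s_2$ be a subterm of $p$. By Lemma \ref{L:joins}, $h(j_{t,i})\leq h(a_{t,i})\vee h(s_2)$. Following the track from $j_{1,0}$ to $a_{k,0}$ gives $h(s)\leq h(s_1)\vee h(s_2)$.

Assign to each variable the join of the images of its occurrences in $p$, or $\bw h[Q_k]$ if there are none. Call this assignment $\xi$. By induction, $h(s)\leq s(\xi)$ for every subterm $s$ of $p$. Every occurrence of a variable in $p$ is below every occurrence of it in $q$, so the dual argument gives $q(\xi)\leq h(q)$. Thus $h(p)\leq p(\xi)\leq q(\xi)\leq h(q)$. But $p\not\leq q$ in $Q_k$.
\end{proof}

\begin{proposition}\label{P:even}
If $k$ is even, then $Q_k^*\in\PP_{\omega,\omega}(\mathcal D)$.
\end{proposition}
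\begin{proof}
Call an up-set of $Q_k^-$ \emph{prime} if it contains $a_{t,i}$ or $b_{t,i}$ whenever it contains $j_{t,i}$. Define prime down-sets of $Q_k^+$ dually. We claim that, for each $e\in Q_k^-$, the element $\lambda(e)$ is a finite join of elements $c\in F$ with the following property: some prime up-set $U$ contains $e$ and has $\lambda[U]\subseteq c^\uparrow$.

For a subterm $s$ we define a set $D(s)$. It is $\{s\}$ if $s$ is a variable, and it is $\{s\}\cup D(s_1)\cup D(s_2)$ if $s=s_1\wedge s_2$. If $s$ is a join, it consists of $s$ and the track of $j^s_{1,0}$, which does not contain $a^s_{k,0}$. Then $D(s)$ is a prime up-set on which $\lambda\geq\lambda(s)$. This proves the claim for subterms, and for elements on the track of $j_{1,0}$.

Now let $s=s_1\vee s_2$. Let $U_1$ be the union of $D(s_1)$ and the track of $a^s_{k,0}$. Let $U_2$ be the union of $D(s_2)$ and the set of all new elements belonging to $s$ other than $a^s_{k,0}$. These are prime up-sets, with $\lambda\geq\lambda(s_1)$ on $U_1$ and $\lambda\geq\lambda(s_2)$ on $U_2$. We use $U_1$ for $a_{k,0}$, we use $U_2$ for each $b_{t,i}$, and we use both for the remaining elements. This proves the claim.

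By Lemma \ref{L:star} it is enough to find, for each $e\not\leq f$ in $Q_k$, a layer respecting map to $\two$ that is $1$ at $e$ and $0$ at $f$. We give the set on which it is $1$. If $e,f\in Q_k^-$ we take $Q_k\setminus f^\downarrow$, and if $e,f\in Q_k^+$ we take $e^\uparrow$. These work by Lemma \ref{L:joins}. If $e\in Q_k^+$ and $f\in Q_k^-$ we take $Q_k^+$.

Finally let $e\in Q_k^-$ and $f\in Q_k^+$, so that $\lambda(e)\not\leq\lambda(f)$. The claim and its dual give $c\not\leq d$ in $F$, a prime up-set $U\ni e$ with $\lambda[U]\subseteq c^\uparrow$, and a prime down-set $I\ni f$ with $\lambda[I]\subseteq d^\downarrow$. No member of $U$ is below a member of $I$, so we can take $U\cup(Q_k^+\setminus I)$.
\end{proof}

\begin{theorem}\label{T:finite}
Let $\V$ be a variety of lattices, and let $3\leq m,n\leq\omega$. The following are equivalent:
\begin{enumerate}
\item $\V$ is trivial or is the variety of all lattices.
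\item $\PP_{m,n}(\V)$ is finitely axiomatizable.
\item Some first-order sentence defines $\PP_{m,n}(\V)$ among finite posets.
\end{enumerate}
\end{theorem}
\begin{proof}
If 1.\ holds, the class consists of the posets with at most one element, or of all posets. So $1.\implies2.$, and $2.\implies3.$ is trivial.

Suppose 1.\ fails, and form the posets $Q_k^*$. The carrier of $Q_k^*$ can be identified with $A\cup(B\times\{1,\ldots,k\})$, for finite sets $A$ and $B$ independent of $k$. Whether one element is below another depends only on their components in $A\cup B$, on the order of their indices, on whether these are consecutive, and on whether they are $1$ or $k$. So a first-order sentence about $Q_k^*$ translates, independently of $k$, into one about the $k$ element chain. The truth value of such a sentence is eventually constant in $k$ (see \cite[Chapter 3]{Lib04}). By Propositions \ref{P:odd} and \ref{P:even}, 3.\ fails.
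\end{proof}

\section{Tree lattices}\label{S:trees}

\begin{definition}[tree lattice]
Call a set of vertices of the complete binary tree of height $d$ \emph{closed} if it contains a non-leaf vertex whenever it contains both its children. The \emph{tree lattice} $T_d$ is the lattice of closed sets.
\end{definition}

Singletons are closed, and they generate $T_d$ when $d\geq1$, which we always assume. Following Huhn \cite{Huh72}, a lattice is \emph{$r$-distributive} if it satisfies
\[x\wedge\bv_{i=0}^r y_i=\bv_{j=0}^r\Big(x\wedge\bv_{i\neq j}y_i\Big).\]

\begin{proposition}\label{P:examples}
A variety $\V$ omits some tree lattice in each of the following cases:
\begin{enumerate}
\item $\V$ is $r$-distributive for some $r$.
\item The free lattice of $\V$ on three generators has no infinite ascending chain. In particular this holds when $\V$ is locally finite or modular.
\item $M_3\notin\V$.
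\end{enumerate}
\end{proposition}
\begin{proof}
For 1., split the leaves of a large tree into $r+1$ non-empty sets. Let the $y_i$ be their closures, and let $x$ be the singleton of the root. The two sides of the identity are then $x$ and $\emptyset$.

For 2., define terms by $w_1=x\wedge y$, by $w_{i+1}=x\wedge(w_i\vee z)$ for odd $i$, and by $w_{i+1}=x\wedge(w_i\vee y)$ for even $i$. They increase, so $\V$ satisfies $w_i=w_{i+1}$ for some $i$. Take $d>i$, let $\nu_0,\ldots,\nu_d$ be a path from a leaf to the root, and let $\mu_j$ be the sibling of $\nu_{j-1}$. Let $x$ be the path, let $y$ be the closure of $\{\nu_0\}\cup\{\mu_j:j\text{ odd}\}$, and let $z=\{\mu_j:j\text{ even}\}$. Then $w_j=\{\nu_0,\ldots,\nu_j\}$ for $j\leq d$, so $T_d\notin\V$.

For 3., let $a,b,c$ be the atoms of $M_3$. As they generate it, there are ternary terms such that $s\leq t$ holds in $\V$, but some atom is below $s(a,b,c)$ and not below $t(a,b,c)$. Let $d$ exceed the depth of $s$. Label the root with this atom, and label the children of each vertex with the two atoms different from its own label. The sets $A,B,C$ of vertices labelled $a,b,c$ are closed.

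For each $e\in M_3$ the set of vertices with label below $e$ is closed. By induction on $w$, every vertex in $w(A,B,C)$ therefore has its label below $w(a,b,c)$. Conversely, a vertex with label below $w(a,b,c)$ is in $w(A,B,C)$, provided its distance from the leaves is at least the depth of $w$. The only case to check is where $w=w_1\vee w_2$ and the label is below the value of neither $w_1$ nor $w_2$. Those values are then the labels of the two children, and induction applies to the children. So the root is in $s(A,B,C)$ but not in $t(A,B,C)$.
\end{proof}

We now put the laws of a variety omitting a tree lattice into a form suited to induction.

\begin{definition}[pattern]
A \emph{pattern} is a finite rooted tree $\tau$ in which the children of each non-leaf node $\sigma$ are listed as $\sigma0,\sigma1,\ldots,\sigma l$, where $l\geq0$ depends on $\sigma$. A \emph{$\tau$-system} in a lattice is a family of elements $x_\sigma$, indexed by the nodes of $\tau$, such that $x_\sigma\leq x_{\sigma0}\vee\dots\vee x_{\sigma l}$ for every non-leaf $\sigma$.
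\end{definition}

Given a $\tau$-system, let $c_\sigma$ be the join of $x_\sigma$ and all $x_\pi$ for which $\pi$ is a descendant of $\sigma$. Let $a_\sigma=c_{\sigma1}\vee\dots\vee c_{\sigma l}$, to be omitted from joins when $l=0$. For an element $f$ we define $y_\sigma(f)=f$ when $\sigma$ is a leaf, and otherwise
\begin{equation}\label{E:y}
y_\sigma(f)=y_{\sigma0}(f\vee a_\sigma)\vee\bv_{j=1}^l\Big(y_{\sigma0}(f\vee x_\sigma\vee a_\sigma)\wedge y_{\sigma j}\Big(f\vee\bv_{i\neq j}c_{\sigma i}\Big)\Big).
\end{equation}
Here $i$ ranges over $0,\ldots,l$. So $y_\sigma(f)$ is a lattice term in $f$ and the entries at $\sigma$ and its descendants, and
\begin{equation}\label{E:bounds}
f\leq y_\sigma(f)\leq f\vee c_\sigma.
\end{equation}
We write $x_\tau$, $c_\tau$ and $y_\tau$ when $\sigma$ is the root. For example, if $\tau$ is a root with two leaves, then $x_\tau\leq y_\tau(f)$ holds for all $\tau$-systems and all $f$ precisely in modular lattices.

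\begin{lemma}\label{L:pattern}
If $\V$ omits a tree lattice, then there is a pattern $\tau$ such that $x_\tau\leq y_\tau(f)$ for every $\tau$-system and every element $f$ in any member of $\V$.
\end{lemma}
\begin{proof}
Suppose $T_d\notin\V$. Take one variable for each vertex of the binary tree, and write $|w|$ for the value of a term $w$ in $T_d$ when the variable of each $\nu$ is sent to $\{\nu\}$. As the singletons generate $T_d$, there is an inequality $s\leq t$ valid in $\V$, and a vertex $\nu_0\in|s|\setminus|t|$.

We build $\tau$ with a label $(\nu,w)$ at each node, where $w$ is a subterm of $t$ and $\nu\notin|w|$. We call $\nu$ the vertex of the node. The root has label $(\nu_0,t)$. A node $\sigma$ with label $(\nu,w)$ is a leaf if $\nu$ is a leaf. Otherwise some child $\nu'$ of $\nu$ is outside the closed set $|w|$, and we give $\sigma0$ the label $(\nu',w)$. The other children of $\sigma$ are then as follows.
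\begin{itemize}
\item If $w$ is a variable, there are none.
\item If $w=w_1\vee w_2$, there are two, with labels $(\nu,w_1)$ and $(\nu,w_2)$.
\item If $w=w_1\wedge w_2$, there is one, with a label $(\nu,w_j)$ such that $\nu\notin|w_j|$.
\end{itemize}
This gives a finite pattern. Take a $\tau$-system and an element $f$ in a member of $\V$. For each vertex $\nu$, let $\xi_\nu$ be the join of $f$ and all $x_\sigma$ such that $\sigma$ has vertex $\nu$.

Suppose $\nu$ has children $\nu'$ and $\nu''$. Induction on $w$ shows that $x_\sigma\leq\xi_{\nu'}\vee\xi_{\nu''}$ whenever $\sigma$ has label $(\nu,w)$, so $\xi_\nu\leq\xi_{\nu'}\vee\xi_{\nu''}$. Hence $\{\nu:\xi_\nu\leq e\}$ is closed for every $e$, and it follows by induction on $w$ that $\nu\in|w|$ implies $\xi_\nu\leq w(\xi)$. Thus
\[x_\tau\leq\xi_{\nu_0}\leq s(\xi)\leq t(\xi).\]
It remains to show that $t(\xi)\leq y_\tau(f)$.

Define $f_\sigma$ by starting with $f$ at the root, and setting
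\[f_{\sigma0}=f_\sigma\vee x_\sigma\vee a_\sigma,\qquad f_{\sigma j}=f_\sigma\vee\bv_{i\neq j}c_{\sigma i}\quad(j\geq1).\]
Put $Y_\sigma=y_\sigma(f_\sigma)$. Then $f\leq f_\sigma\leq Y_\sigma$, and $Y_{\sigma0}\wedge Y_{\sigma j}\leq Y_\sigma$ for $j\geq1$. We claim:
\begin{quote}
$(*)$ If $\pi$ is outside the subtree at $\sigma$, then $x_\pi\leq f_\sigma\vee x_\sigma$. If also $\pi$ and $\sigma$ have different vertices, then $x_\pi\leq f_\sigma$.
\end{quote}
This is vacuous at the root. If it holds at $\sigma$, then every entry outside the subtree at $\sigma0$ is below $f_{\sigma0}$, so it holds at $\sigma0$. For $j\geq1$, the node $\sigma j$ has the same vertex as $\sigma$, the entries in the subtrees at its siblings are below $f_{\sigma j}$, and $f_\sigma\vee x_\sigma\leq f_{\sigma j}\vee x_{\sigma j}$. So $(*)$ holds at $\sigma j$ too.

We now show, working from the leaves towards the root, that $w(\xi)\leq Y_\sigma$ whenever $\sigma$ has label $(\nu,w)$. Suppose first that $\sigma$ is a leaf. From $\nu\notin|w|$ we get $w(\xi)\leq\bv_{\mu\neq\nu}\xi_\mu$, by induction on $w$, and this join is below $f_\sigma$ by $(*)$. Suppose next that $w$ is the variable of $\mu$. Then no node in the subtree at $\sigma$ has vertex $\mu$, so $\xi_\mu\leq f_\sigma$ by $(*)$.

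In the remaining cases we have $w(\xi)\leq Y_{\sigma0}$ by induction. If $w$ is a meet, then also $w(\xi)\leq Y_{\sigma1}$, so $w(\xi)\leq Y_\sigma$. If $w=w_1\vee w_2$, then $w_j(\xi)\leq Y_{\sigma0}\wedge Y_{\sigma j}\leq Y_\sigma$ for $j=1,2$. At the root we obtain $t(\xi)\leq y_\tau(f)$.
\end{proof}

\section{Hardness of the word problem}\label{S:word}
Until Theorem \ref{T:word}, let $\V$ be a non-trivial variety that omits a tree lattice. A \emph{quotient} in a lattice is a pair $(u,v)$ with $u\leq v$. We write $(u,v)\nearrow(u',v')$ if $u\leq u'$, $v\leq v'$ and $v\wedge u'=u$. This relation is reflexive and transitive.

\begin{definition}[link]
A \emph{$\tau$-link} from $(u,v)$ to $(u',v')$, where $(u,v)\nearrow(u',v')$, is a $\tau$-system such that
\[v\leq x_\tau,\qquad c_\tau\leq v',\qquad y_\tau(u)\leq u'.\]
Given a word $W=\tau_1\ldots\tau_r$ whose letters are patterns, a \emph{chain of type $W$} consists of quotients $(u_0,v_0),\ldots,(u_r,v_r)$ and, for each $i\geq1$, a $\tau_i$-link from $(u_{i-1},v_{i-1})$ to $(u_i,v_i)$. We say $W$ is \emph{realized} if some member of $\V$ contains such a chain with $u_0\neq v_0$.
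\end{definition}

A link remains a link if its first quotient is moved down, or its second is moved up, along $\nearrow$. The empty word is realized, as $\V$ is non-trivial.

Suppose the root of $\tau$ has children $0,\ldots,l$ with $l\geq1$. We write $\tau''$ for the subtree at the child $l$, and $\tau'$ for the pattern that remains when this subtree is deleted.

\begin{lemma}\label{L:minimal}
There are a pattern $\tau$ whose root has at least two children, and a word $W$, such that $(\tau'\tau'')^NW$ is realized for every $N$, but $\tau W$ is not realized.
\end{lemma}
\begin{proof}
Call $\tau$ \emph{good} if $\tau W$ is realized whenever $W$ is. The pattern from Lemma \ref{L:pattern} is not good, because a link for it has $v\leq x_\tau\leq y_\tau(u)\leq u'$, and so $u=v\wedge u'=v$. Let $\tau$ have the least number of nodes among patterns that are not good.

The one node pattern is good, as $x_\tau=v$ gives a link from $(u,v)$ to itself. If the root of $\tau$ had just one child, then any link for the subtree at that child would become a $\tau$-link on putting $x_\tau=v$, and $\tau$ would be good. So $\tau'$ and $\tau''$ are defined, and both are good. Now choose a realized $W$ such that $\tau W$ is not realized.
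\end{proof}

Fix such $\tau$ and $W$, and let $r$ be the length of $W$. Let $F_N$ be the lattice, in the variety of \emph{all} lattices, with the following finite presentation. There is a generator for each entry of each quotient and each link in a chain of type $(\tau'\tau'')^NW$, and the relations say that these form such a chain.

For $s\leq N$, write $(u_s,v_s)$ for the quotient reached after $2s$ links. For $i\leq r$, write $(u_{N+i},v_{N+i})$ for the one reached after $2N+i$ links. Thus for $s<N$ there are both a $\tau'$-link and a $\tau''$-link from $(u_s,v_s)$ to $(u_{s+1},v_{s+1})$. By Lemma \ref{L:minimal} there is a homomorphism
\begin{equation}\label{E:phi}
\varphi_N:F_N\to L_N\in\V\quad\text{with}\quad\varphi_N(v_0)\not\leq\varphi_N(u_0).
\end{equation}
Let $S_N\subseteq F_N$ be the set of values of terms of length at most $C$ in the generators. The constant $C$ depends only on $\tau$ and $W$, and is fixed in the proof of Proposition \ref{P:main}.

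A \emph{constraint system} consists of Boolean variables $z_1,\ldots,z_N$, some sets of these variables called \emph{scopes}, and a set $\Omega_Z\subseteq\{0,1\}^Z$ for each scope $Z$. We require that $N\geq2$ and that any two variables lie in a common scope. An assignment is \emph{allowed by $Z$} if its restriction to $Z$ is in $\Omega_Z$. It is a \emph{solution} if it is allowed by every scope. A function $\{0,1\}^N\to S_N$ is \emph{$Z$-local} if it depends only on the variables in $Z$, and \emph{local} if it is $Z$-local for some scope $Z$. We identify members of $S_N$ with constant functions.

\begin{definition}[local model]
A \emph{local model} of a constraint system in a lattice $L$ is a map $h$ from the local functions to $L$ such that, for every scope $Z$ and all $Z$-local $f$ and $g$:
\begin{enumerate}
\item If $f\leq g$ at every assignment allowed by $Z$, then $h(f)\leq h(g)$.
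\item If the pointwise join $f\vee g$ takes values in $S_N$, then $h(f\vee g)=h(f)\vee h(g)$. The same holds for meets.
\end{enumerate}
\end{definition}

A local model says nothing directly about meets of functions with different scopes. Nevertheless, in $\V$ it can detect that there is no solution.

\begin{proposition}\label{P:main}
If a constraint system has no solution, then $h(v_0)=h(u_0)$ for every local model $h$ of it in a member of $\V$.
\end{proposition}
\begin{proof}
Suppose an inequality between two terms of length at most $C$ holds pointwise for certain $Z$-local functions whose values are generators. Then it holds for their images under $h$. We will use this for functions of at most two variables, and for a finite list of terms determined by $\tau$ and $W$. We take $C$ to bound their lengths.

For a literal $\ell$, let $\cs{\ell}{a}{b}$ be the function that is $a$ where $\ell$ is true and $b$ elsewhere. Put $[\ell]_s=h(\cs{\ell}{v_s}{u_s})$. We regard an assignment $\alpha$ to $z_1,\ldots,z_s$ as a set of literals, and define
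\[g_\alpha=h(v_s)\wedge\bw_{\ell\in\alpha}[\ell]_s.\]
Then $h(u_s)\leq g_\alpha$. We prove that $g_\alpha=h(u_s)$ by downward induction on $s$. The case $s=0$ is the proposition.

If $s=N$, then some scope $Z$ does not allow $\alpha$. Consider the functions $\cs{\ell}{v_N}{u_N}$, where $\ell\in\alpha$ has its variable in $Z$. Their meets take values in $\{u_N,v_N\}$, and the meet of all of them with $v_N$ is $u_N$ at every assignment allowed by $Z$. So $g_\alpha\leq h(u_N)$.

Now let $s<N$ and $z=z_{s+1}$, and assume that
\begin{equation}\label{E:ih}
g_{\alpha\cup\{z\}}=g_{\alpha\cup\{\neg z\}}=h(u_{s+1}).
\end{equation}
We will construct a chain of type $\tau W$ whose quotients are
\[(h(u_s),g_\alpha),\quad([\neg z]_N,h(v_N)),\quad\ldots,\quad([\neg z]_{N+r},h(v_{N+r})).\]
As $\tau W$ is not realized, this will finish the proof.

\emph{The links for $W$.} Let $N\leq t<N+r$, and take the given link from $(u_t,v_t)$ to $(u_{t+1},v_{t+1})$. By \eqref{E:bounds}, the same system is a link from $(v_t,v_t)$ to $(v_{t+1},v_{t+1})$. Arguing pointwise, its image under $h$ is thus a link from $([\neg z]_t,h(v_t))$ to $([\neg z]_{t+1},h(v_{t+1}))$.

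\emph{The first two quotients.} We have $h(u_s)\leq[\neg z]_N$ and $g_\alpha\leq h(v_N)$. Also $h(v_s)\wedge[\neg z]_N=[\neg z]_s$, as this holds pointwise. So, by \eqref{E:ih},
\[g_\alpha\wedge[\neg z]_N\leq h(v_s)\wedge g_{\alpha\cup\{\neg z\}}=h(v_s)\wedge h(u_{s+1})=h(u_s).\]
Hence $(h(u_s),g_\alpha)\nearrow([\neg z]_N,h(v_N))$.

\emph{The $\tau$-link.} Let $x'$ and $x''$ be the $\tau'$-link and the $\tau''$-link from $(u_s,v_s)$ to $(u_{s+1},v_{s+1})$. For the nodes $\sigma$ of $\tau$ other than the root, define functions
\[X_\sigma=\begin{cases}\cs{z}{x'_\sigma}{u_s}&\text{if $\sigma$ is in $\tau'$,}\\ \cs{z}{u_s}{x''_\sigma}&\text{if $\sigma$ is in $\tau''$.}\end{cases}\]
Put $x_\sigma=h(X_\sigma)$ at these nodes, and $x_\tau=g_\alpha$. This is a $\tau$-system. Away from the root the required inequalities hold pointwise. At the root we use $g_\alpha\leq h(v_s)$ and the pointwise inequality $v_s\leq X_0\vee\dots\vee X_l$. All entries are below $h(v_{s+1})$, so $c_\tau\leq h(v_N)$.

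It remains to prove that $y_\tau(h(u_s))\leq[\neg z]_N$. Let $E_0,E_1,\ldots,E_l$ be the joinands in \eqref{E:y} at the root, in the order shown, with $f=h(u_s)$. For a function $R$, let $E_j(R)$ be the function obtained by evaluating the same term pointwise, with $R$ at the root, $X_\sigma$ at the other nodes, and $f=u_s$. If $g_\alpha\leq h(R)$, then by monotonicity a pointwise upper bound for $E_j(R)$ gives an upper bound for $E_j$. We use $R=v_s$, and $R=\cs{\ell}{v_s}{u_s}$ for $\ell\in\alpha$. In each case $E_j(R)\leq v_{s+1}$ everywhere.

Let $j<l$. Where $z$ is true, the entries in $\tau''$ are $u_s$, and are absorbed by $f$. Since $v_s$ is below the root entry of $x'$, the value of $E_j(v_s)$ there is below the corresponding joinand of $y_{\tau'}(u_s)$ for the system $x'$, and so below $u_{s+1}$. Therefore $E_j\leq[\neg z]_{s+1}$.

Now consider $E_l$, which is a meet of two terms. Where $z$ is false, the second of these is $y_{\tau''}(u_s)$ for the system $x''$, which is below $u_{s+1}$. Taking $R=v_s$ we get $E_l\leq[z]_{s+1}$. Next take $R=\cs{\ell}{v_s}{u_s}$ with $\ell\in\alpha$. Where $z$ is true and $\ell$ is false, the root entry is $u_s$ and is absorbed by $f$. The first term of the meet is then equal to the first joinand of $y_{\tau'}(u_s)$, so it is below $u_{s+1}$. Thus $E_l(R)\leq u_{s+1}$ wherever $\ell$ is false, and $E_l\leq[\ell]_{s+1}$. By \eqref{E:ih},
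\[E_l\leq g_{\alpha\cup\{z\}}=h(u_{s+1}).\]
Altogether $y_\tau(h(u_s))\leq[\neg z]_{s+1}\leq[\neg z]_N$, as required.
\end{proof}

The \emph{uniform word problem} for a variety asks whether a given finite set of equations between terms in some generators implies, in that variety, another given equation.

\begin{theorem}\label{T:word}
If a non-trivial variety $\V$ omits a tree lattice or the dual of one, then the uniform word problem for $\V$ is $\mathbf{coNP}$-hard.
\end{theorem}
\begin{proof}
By duality we may assume $\V$ omits a tree lattice. Given a 3-CNF formula in $N\geq3$ variables, take all sets of three variables as scopes. Let $\Omega_Z$ consist of the assignments satisfying the clauses whose variables lie in $Z$. Form a presentation with a generator $h(f)$ for each local function $f$, and with the conditions defining a local model as relations.

This takes polynomial time. Indeed, $F_N$ has a presentation with $O(N)$ generators and relations, so $|S_N|$ is polynomial in $N$, and there are at most $N^3|S_N|^8$ local functions. The order, meets and joins in $S_N$ can be computed because the uniform word problem for the variety of all lattices is in $\mathbf P$ \cite{Cos88}.

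If the formula is unsatisfiable, then the relations imply $h(v_0)=h(u_0)$ in $\V$, by Proposition \ref{P:main}. If $\alpha$ satisfies it, then $h(f)=\varphi_N(f(\alpha))$ is a local model in $L_N$, and $h(v_0)\neq h(u_0)$ by \eqref{E:phi}.
\end{proof}

\section{No axiomatization in finitely many variables}\label{S:variables}
We keep the assumptions and notation used for Proposition \ref{P:main}. Given $k$, we construct two finite posets that agree on all sentences in $k$ variables, one in $\PP_{\omega,\omega}(\V)$ and one outside $\PP_{3,3}(\V)$. They come from the even and odd systems of parity constraints on a graph, as in \cite{CFI92}.

Let $G=\{1,\ldots,2k+7\}$. The Boolean variables are the $N$ edges of the complete graph on $G$. For $I\subseteq G$, let $Z_I$ be the set of edges meeting $I$. For $\chi:G\to\{0,1\}$, let $\Omega_I^\chi$ be the set of assignments to $Z_I$ for which the sum of the edges at $i$ is $\chi(i)$ modulo $2$, for each $i\in I$. The sets $Z_I$ and $\Omega_I^\chi$ with $|I|=2$ form a constraint system. Write $\chi_i$ for the characteristic function of $\{i\}$. The system for $\chi_1$ has no solution, because every edge has two ends.

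\begin{lemma}\label{L:extend}
If $I\subseteq J\subsetneq G$, then every member of $\Omega_I^\chi$ extends to a member of $\Omega_J^\chi$. When $\chi=0$ it extends to a member of $\Omega_G^0$.
\end{lemma}
\begin{proof}
Choose $i\notin J$ and extend arbitrarily. Then correct the sum at each $j\in J\setminus I$ by changing the edge $ij$ if necessary. If $\chi=0$, take $J=G\setminus\{i\}$. The sum at $i$ is then even as well.
\end{proof}

Let $S=\varphi_N[S_N]$, a finite subset of $L_N$. Fix a linear order on the two element subsets of $G$. For $T\geq1$, the poset $Q(\chi,T)$ consists of the triples $(t,I,f)$ with $1\leq t\leq T$, $|I|=2$ and $f:\Omega_I^\chi\to S$. We put $(t,I,f)\leq(t',J,g)$ when:
\begin{enumerate}
\item $(t,I)\leq(t',J)$ lexicographically, and
\item $f(\alpha|_{Z_I})\leq g(\alpha|_{Z_J})$ for all $\alpha\in\Omega^\chi_{I\cup J}$.
\end{enumerate}
This is transitive by Lemma \ref{L:extend}, as $|G|>6$. It is a layered poset, with one layer for each $(t,I)$, whose lattice is the power of $L_N$ indexed by $\Omega_I^\chi$. If the pointwise join of two members of a layer belongs to that layer, then it is their join in $Q(\chi,T)$, and so also in $Q(\chi,T)^*$ by Lemma \ref{L:keep}. The same is true for meets.

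\begin{proposition}\label{P:yes}
$Q(0,T)^*\in\PP_{\omega,\omega}(\V)$ for all $T$.
\end{proposition}
\begin{proof}
Send $(t,I,f)$ to the pair consisting of $(t,I)$ and the function $\alpha\mapsto f(\alpha|_{Z_I})$ on $\Omega_G^0$. This maps $Q(0,T)$ into the product of a linearly ordered lattice and a power of $L_N$. It respects layers, and is an order embedding by Lemma \ref{L:extend}. Now use Lemma \ref{L:star}.
\end{proof}

\begin{proposition}\label{P:no}
$Q(\chi_1,T)^*\notin\PP_{3,3}(\V)$ for some $T$.
\end{proposition}
\begin{proof}
Suppose not. By compactness there is an order embedding $e$ of $\bigcup_TQ(\chi_1,T)$ into some $L\in\V$ that preserves the binary pointwise meets and joins that exist within layers. The ideal lattice of $L$ satisfies the same identities as $L$ (see \cite[Section I.4]{Gra11}), so it is in $\V$. We define a local model in this ideal lattice.

Given a $Z_I$-local function $f$, let $f_I:\Omega_I^{\chi_1}\to S$ be the function induced by $\varphi_N\circ f$. Let $h(f)$ be the ideal generated by the increasing sequence
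\[e(1,I,f_I)\leq e(2,I,f_I)\leq\cdots.\]
If $f$ is also $Z_J$-local, then $(t,I,f_I)\leq(t+1,J,f_J)\leq(t+2,I,f_I)$, so $h(f)$ does not depend on the choice of $I$. The first condition for a local model is immediate. The second holds because the join and the intersection of ideals generated by increasing sequences are generated by the termwise joins and meets.

By Proposition \ref{P:main}, $h(v_0)=h(u_0)$. So $(1,I,(v_0)_I)\leq(t,I,(u_0)_I)$ for some $t$. As $\Omega_I^{\chi_1}$ is non-empty, this gives $\varphi_N(v_0)\leq\varphi_N(u_0)$, contradicting \eqref{E:phi}.
\end{proof}

\begin{proposition}\label{P:game}
For all $T$, the posets $Q(\chi_1,T)^*$ and $Q(0,T)^*$ satisfy the same first-order sentences in $k$ variables.
\end{proposition}
\begin{proof}
The \emph{support} of an element of the layer $(t,I)$, or of a new maximal or minimal element indexed by this layer, is $I$. The two remaining new elements have empty support.

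Let $i\in G$, and let $\varepsilon$ be an assignment to all the edges whose sums at the vertices are given by $\chi_1+\chi_i$. For every $J\subseteq G\setminus\{i\}$, adding $\varepsilon$ is a bijection from $\Omega_J^{\chi_1}$ to $\Omega_J^0$, and these bijections commute with restriction. So they induce an isomorphism $\theta_\varepsilon$ between the subposets formed by the elements whose supports omit $i$. It preserves supports, and its effect on an element with support $I$ depends only on $\varepsilon|_{Z_I}$.

We give a winning strategy for Duplicator in the $k$-pebble game (see \cite[Chapter 11]{Lib04}). She maintains $i$ and $\varepsilon$ as above, such that $i$ is outside the supports of the pebbled elements and $\theta_\varepsilon$ matches the pebbles. She starts with $i=1$ and $\varepsilon=0$. When Spoiler moves a pebble, the supports of his new element and of the other pebbled elements contain at most $2k$ vertices. She picks $j$ outside all of them and, if $j\neq i$, changes $\varepsilon$ at the edge $ij$. This does not affect $\theta_\varepsilon$ on the other pebbled elements. She replaces $i$ by $j$, and answers using the new $\theta_\varepsilon$ or its inverse.
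\end{proof}

\begin{theorem}\label{T:variables}
Let $\V$ be a non-trivial variety that omits a tree lattice or the dual of one, and let $3\leq m,n\leq\omega$. Then no set of first-order sentences in finitely many variables defines $\PP_{m,n}(\V)$, even among finite posets.
\end{theorem}
\begin{proof}
If $\V$ omits a tree lattice, this follows from Propositions \ref{P:yes}, \ref{P:no} and \ref{P:game}, as $k$ was arbitrary. The other case is dual.
\end{proof}

\begin{corollary}
The conclusions of Theorems \ref{T:word} and \ref{T:variables} hold for every non-trivial variety that is locally finite, is $r$-distributive or dually $r$-distributive for some $r$, or omits $M_3$ or $N_5$. In particular, the $(m,n)$-representable posets cannot be axiomatized in finitely many variables, even among finite posets.
\end{corollary}
\begin{proof}
A variety omitting $N_5$ is modular, so this follows from Proposition \ref{P:examples} and its dual.
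\end{proof}

Unlike Theorem \ref{T:finite}, the last two theorems do not cover every non-trivial proper variety. Induction on the height of a vertex shows that the tree lattices satisfy the non-trivial law
\[(x\vee y)\wedge(x\vee z)\leq x\vee\big((x\vee y)\wedge(x\vee z)\wedge(y\vee z)\big).\]
The join of two proper varieties is proper (see \cite{JipRos92}), so there are proper varieties containing all the tree lattices and their duals. We do not know whether one of these can have a finite-variable axiomatization of its embeddable posets, or a polynomial time uniform word problem.

\end{document}
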